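\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Exact Power Series Inversion is Asymptotically at Least Twice as Costly as $\epsilon$-Approximate Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of nonscalar multiplications and divisions needed to compute the first $n+1$ coefficients of the reciprocal of a power series. Kung proved in 1974 that $n+1$ operations are necessary. This many also suffice if an arbitrarily small error is allowed, so no argument that tolerates approximation can improve his bound. Our main result is that exact inversion needs $2n-O(n^{15/16})$ operations over every field of characteristic zero. Since multiplying two series takes exactly $2n+1$ operations, inversion is asymptotically at least as hard as multiplication. The same bound holds for square roots, logarithms and exponentials. The proof combines a substitution argument that uses derivatives of all orders with a covering argument based on perfect difference sets.
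\end{abstract}

\section{Introduction}
Computing the reciprocal of a power series is a basic step in polynomial division, in the solution of triangular Toeplitz systems, and in Newton iteration. Its cost is traditionally compared with that of multiplication. A standard setting for this comparison is the nonscalar model, where linear operations are free and all other multiplications and divisions are counted \cite{BCS}. In this model the product of two series modulo $x^{n+1}$ has complexity exactly $2n+1$ \cite{BCS}.

Much less is known about the complexity $I(n)$ of the reciprocal modulo $x^{n+1}$. Kung \cite{Kung} proved that
\begin{equation}\label{eq:kung}
n+1\le I(n)\le 4n-\log_2 n
\end{equation}
and conjectured that the leading constant is $4$. Kalorkoti \cite{Kalorkoti} refuted the conjecture by lowering the constant to $3.75$. To our knowledge, $n+1$ has remained the best published lower bound. This leaves a basic question open: \emph{can a series be inverted asymptotically faster than two series can be multiplied?}

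Two obstacles stand in the way of a negative answer. First, $n+1$ divisions produce the reciprocal to any prescribed accuracy. A stronger lower bound must therefore distinguish exact algorithms from their limits. Second, the quadratic part of inversion is the squaring of a series, which takes only about $3n/2$ operations. A proof must therefore go beyond second-order information.

\subsection{Summary of Results}
We answer the question in the negative by proving
\[
I(n)\ge 2n-O(n^{15/16})
\]
in characteristic zero. This doubles the leading constant of the lower bound in \eqref{eq:kung}. It also shows that exact inversion asymptotically costs at least twice as much as $\epsilon$-approximate inversion, for every $\epsilon>0$.

The proof uses no identity specific to reciprocals. It applies to the substitution of a variable series into any fixed series $f(z)=\sum_j f_jz^j$ with $f_j\ne0$ for all $j\ge2$. We thus obtain the same bound for logarithms, exponentials and all non-polynomial powers.

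We do not determine the leading constant of $I(n)$. In particular, we do not improve the upper bound.

\subsection{Related Work}
Inversion in $O(n)$ nonscalar operations is due to Sieveking \cite{Sieveking}, and Kung \cite{Kung} identified the algorithm with Newton iteration. Further algorithms appear in \cite{Kalorkoti,Schonhage}, and other elementary functions are treated in \cite{BrentKung}. A parallel line of work improves the constants for algorithms based on the fast Fourier transform; see \cite{Harvey}. Our bound does not restrict the type of algorithm.

The approximate algorithm that we use for comparison is not new in substance. Bini \cite{Bini} approximated inverses of triangular Toeplitz matrices by evaluating at small multiples of roots of unity. Jeong, Devulapalli, Cadambe and Calmon \cite{Jeong} showed that values at arbitrary distinct points near zero approximately determine the low-order coefficients of a bounded polynomial. We use their choice of points.

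Our lower bound belongs to the substitution method of Pan \cite{Pan}. Adding the number of substitutions to the number of surviving independent outputs is a classical refinement \cite{BCS}, and expanding a computation around a point goes back to Strassen \cite{Strassen}. Applied to the quadratic part of inversion, these tools give about $3n/2$, and we claim no novelty for that estimate (Remark~\ref{rem:square}). The new ingredient is a way to substitute for almost all inputs while keeping almost all outputs independent. Its analysis uses Singer's difference sets \cite{Singer} and their standard mixing property.

\section{Computational Model and Problem Statement}
\subsection{Notations}
Throughout, $K$ is a field of characteristic zero and $[l,m]$ is the set of integers from $l$ to $m$. We put
\[
R=K[x]/(x^{n+1}),\qquad \fm=xR .
\]
For $0\neq u\in R$, the valuation $\val(u)$ is the least exponent that occurs in $u$. For a $K$-subspace $U\subseteq R$, let $\val(U)$ be the set of valuations of its nonzero elements. Let $d_k(U)$ be the dimension of the image of $U$ in $R/x^{k+1}R$. Gaussian elimination gives
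\[
|\val(U)|=\dim U,\qquad |\val(U)\cap[0,k]|=d_k(U).
\]
All constants implied by $O(\cdot)$ are absolute.

\subsection{Computational Model}
\begin{definition}
A \emph{computation of length $N$} is a sequence $g_1,\dots,g_N$ of rational functions of the inputs, called \emph{gates}. Each gate is a product $u_iv_i$ or a quotient $u_i/v_i$, where $u_i$ and $v_i$ are $K$-linear combinations of $1$, the inputs and $g_1,\dots,g_{i-1}$. The computation \emph{computes} every linear combination of $1$, the inputs and the gates. The \emph{complexity} of a set of functions is the least length of a computation that computes all of them.
\end{definition}

For indeterminates $a_0,\dots,a_n$, write
\[
(a_0+a_1x+\dots+a_nx^n)^{-1}=b_0+b_1x+b_2x^2+\cdots .
\]
Then $I(n)$ is the complexity of $\{b_0,\dots,b_n\}$. For $f(z)=\sum_jf_jz^j\in K[[z]]$, let $L_f(n)$ be the complexity of the coefficients of
\[
f(a_1x+\dots+a_nx^n) \bmod x^{n+1}.
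\]
For all but finitely many $\alpha\in K\setminus\{0\}$, the substitution $a_0=\alpha$ leaves every gate of a given computation defined and every divisor nonzero. Rescaling the other inputs by $\alpha$ then shows that
\begin{equation}\label{eq:normalize}
I(n)\ge L_f(n)\quad\text{for } f(z)=1/(1+z).
\end{equation}

\subsection{Approximate Complexity}
Let $K=\mathbb C$, fix $\eta>1$, and let $\Omega$ be the set of inputs with $|a_0|\ge1$ and $|a_k|\le\eta$ for all $k$. We denote by $I(n,\epsilon)$ the least length of a computation that is defined on $\Omega$ and computes functions $\widehat b_0,\dots,\widehat b_n$ satisfying $|\widehat b_k-b_k|\le\epsilon$ on $\Omega$.

\subsection{Summary of Main Result}
\begin{mdframed}
\begin{theorem}\label{thm:main}
\textbf{(Approximate inversion -- Theorem~\ref{thm:approx})}
Over $\mathbb C$, we have $I(n,\epsilon)\le n+1$ for every $\epsilon>0$, with equality for all sufficiently small $\epsilon$.

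\textbf{(Exact inversion -- Theorem~\ref{thm:exact})}
Over every field of characteristic zero,
\[
I(n)\ge 2n-O(n^{15/16}).
\]
\end{theorem}
\end{mdframed}

\section{Approximate and Exact Complexity of Inversion}
We first record the approximate algorithm. We then state the lower bound, explain the idea behind it, and reduce it to two propositions.

\subsection{Approximate Inversion}
\begin{construction}[cf.\ \cite{Bini,Jeong}]\label{con:approx}
Fix distinct points $\lambda_0,\dots,\lambda_n$ with $|\lambda_i|\le\theta$. Compute $1/a(\lambda_i)$ for each $i$, where $a(x)=\sum_k a_kx^k$. Output the coefficients of the polynomial of degree at most $n$ that interpolates these values.
\end{construction}

Evaluation and interpolation are linear operations, so this computation has length $n+1$.

\begin{theorem}\label{thm:approx}
For every $\epsilon>0$, Construction~\ref{con:approx} has error at most $\epsilon$ on $\Omega$ once $\theta$ is small enough. For sufficiently small $\epsilon$, no shorter computation has error at most $\epsilon$.
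\end{theorem}
The proof is in Appendix~\ref{app:approx}.

\subsection{Converse for Exact Computation}
\begin{theorem}\label{thm:exact}
Let $f\in K[[z]]$ satisfy $f_j\ne0$ for all $j\ge2$. Then
\[
L_f(n)\ge 2n-O(n^{15/16}).
\]
By \eqref{eq:normalize}, the same bound holds for $I(n)$.
\end{theorem}

\subsection{An Insight Behind the Converse}
Setting one factor of a gate to zero removes that gate and one input dimension. Suppose that we can do this almost $n$ times, and that almost $n$ outputs remain linearly independent modulo linear functions. Then almost $n$ further gates are needed, for a total of almost $2n$.

The difficulty is that the computation dictates which substitutions are available, and some restrictions destroy almost all outputs. For example, the two series
\[
(1-tx)\prod_{j\ge0}\bigl(1+(tx)^{2\cdot4^j}\bigr)
\qquad\text{and}\qquad
\prod_{j\ge0}\bigl(1+(tx)^{4^j}\bigr)
\]
are reciprocal, and each has only $O(\sqrt n)$ nonzero coefficients up to degree $n$.

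We avoid such restrictions by forgoing a few substitutions. For selected precisions $k$, we keep the last few directions that are still free modulo $x^{k+1}$. If $u$ is such a direction, the restricted set of inputs is invariant under translation by $u$ modulo $x^{k+1}$. Differentiating along $u$ shows that, to this precision, the values of $f$ span a space containing $u$ times the values of $f'$. We apply the same reasoning to $f'$, $f''$, and so on.

This turns the count of independent outputs into a problem about sums of valuations. We cannot choose the valuations of the kept directions, but we can choose the precisions $k$. Taking them in a perfect difference set forces the sums to cover almost all of $[1,n]$.

\subsection{Reduction to a Covering Problem}
Call $\varphi:[1,n]\to\mathbb Z$ a \emph{demand} if $0\le\varphi(k)\le k$ for all $k$, and $\varphi(k)=k$ for at least one $k$. It specifies how many directions we keep at each precision. Write $|\varphi|=\sum_k\varphi(k)$.

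\begin{proposition}\label{prop:subst}
Let $f_2\neq0$ and let $\varphi$ be a demand. There are sets $\Sigma_0,\Sigma_1,\ldots\subseteq[0,n]$ and $V_k\subseteq[1,k]$, for $k\in[1,n]$, such that
\begin{equation}\label{eq:count}
L_f(n)\ge|\Sigma_0|+n-1-|\varphi|
\end{equation}
and the following hold, with $J=\bigcup_kV_k$.
\begin{itemize}
\item[(i)] $|V_k|\ge\varphi(k)$ for all $k$.
\item[(ii)] If $v,v'\in J$ and $v+v'\le n$, then $v+v'\in\Sigma_0$.
\item[(iii)] If $i\ge0$, $v\in V_k$, $p\in\Sigma_{i+1}$ and $v+p\le k$, then $v+p\in\Sigma_i$.
\item[(iv)] If $i\ge2$ and $f_i\ne0$, then $0\in\Sigma_i$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:cover}
For every sufficiently large $n$ there is a demand $\varphi$ with $|\varphi|=O(n^{15/16})$ and the following property. If sets $\Sigma_i\subseteq[0,n]$ and $V_k\subseteq[1,k]$ satisfy (i)--(iii), and $0\in\Sigma_i$ for all $i\ge2$, then
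\[
|\Sigma_0|\ge n-O(n^{15/16}).
\]
\end{proposition}

The proofs are in Appendices~\ref{app:subst} and~\ref{app:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Proposition~\ref{prop:subst} to the demand of Proposition~\ref{prop:cover}. Since $f_i\ne0$ for all $i\ge2$, property (iv) supplies the remaining hypothesis of Proposition~\ref{prop:cover}. Inequality \eqref{eq:count} gives the result.
\end{proof}

\begin{remark}\label{rem:square}
Let $\varphi$ equal $\lceil n/2\rceil$ at $k=\lceil n/2\rceil$ and vanish elsewhere. Then (i) and (ii) give $[2,n]\subseteq\Sigma_0$, so $L_f(n)\ge\lfloor3n/2\rfloor-2$ whenever $f_2\ne0$.

For $f=z^2$ this is tight up to one operation. Write the input as $a=a'+a''$, where $a'$ contains the terms of degree at most $\lfloor n/2\rfloor$. Then $a^2\equiv a'(a'+2a'')\pmod{x^{n+1}}$. The product on the right has $\lfloor3n/2\rfloor-1$ possibly nonzero coefficients, so interpolation computes it with that many multiplications. Some hypothesis on the higher coefficients of $f$ is therefore necessary in Theorem~\ref{thm:exact}.
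\end{remark}

\section{Application}
\begin{corollary}
In characteristic zero, each of the following requires $2n-O(n^{15/16})$ nonscalar operations:
\begin{enumerate}
\item computing $\exp(a)$, $\log(1+a)$ or $(1+a)^\alpha$ modulo $x^{n+1}$, where $a=a_1x+\dots+a_nx^n$ and $\alpha\in K$ is fixed and is not a nonnegative integer;
\item inverting a unit lower triangular Toeplitz matrix of order $n+1$;
\item computing the quotient of $x^{2n}$ by a monic polynomial of degree $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first item, all Taylor coefficients of order at least two are nonzero. The matrices in the second item represent multiplication by $1+a$ in $R$. In the third item, reversing the coefficients turns the quotient into $(1+a)^{-1}\bmod x^{n+1}$.
\end{proof}

\section{Discussion and Future Work}
Inversion of power series is asymptotically at least as hard as multiplication, although it can be approximated arbitrarily well at half the cost of exact multiplication. Whether it is strictly harder remains open. Our count charges one gate per input and one per output, so a leading constant above $2$ would need a further idea.

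Two extensions seem natural. For the quotient of two variable series, the same accounting suggests a bound of $3n-o(n)$, which we have not proved. In small positive characteristic the higher derivatives vanish, and our argument does not apply.

\appendices
\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}
Put $\rho=1/(2\eta+1)$. For inputs in $\Omega$ and $|z|\le\rho$, we have $|a(z)|\ge1-\eta\rho/(1-\rho)=1/2$. Let $\theta\le\rho/2$ and $\omega(x)=\prod_i(x-\lambda_i)$. By Hermite's formula, the interpolating polynomial is
\[
\frac1{2\pi \mathrm{i}}\oint_{|z|=\rho}\frac{\omega(z)-\omega(x)}{\omega(z)(z-x)}\,\frac{dz}{a(z)} .
\]
The first factor of the integrand is a polynomial in $x$ of degree at most $n$. As $\theta\to0$, its coefficients converge uniformly on $|z|=\rho$ to those of $\sum_{k=0}^nx^kz^{-k-1}$. By Cauchy's formula, the outputs converge to $b_0,\dots,b_n$ uniformly on $\Omega$.

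For the converse, note that each $b_k$ is nonzero, is homogeneous of degree $-1$, and has weight $k$ when $a_j$ is given weight $j$. Hence the $2n+3$ functions $1,a_0,\dots,a_n,b_0,\dots,b_n$ are linearly independent. Since $\Omega$ has nonempty interior, their evaluation matrix at some $2n+3$ points of $\Omega$ is nonsingular. For small $\epsilon$, it remains nonsingular when each $b_k$ is replaced by $\widehat b_k$. A computation of length $N$ computes a space of dimension at most $N+n+2$, so $N\ge n+1$. \qed

\section{Proof of Proposition~\ref{prop:subst}}\label{app:subst}
Fix a computation of length $N=L_f(n)$.

\subsection{Local Form of the Computation}
Since $K$ is infinite, there is an input $a^\circ\in\fm$ at which all gates are defined and all divisors are nonzero. Write the input as $a^\circ+y$, where $y=y_1x+\dots+y_nx^n$, and expand all gates in $K[[y_1,\dots,y_n]]$.

\begin{lemma}\label{lem:local}
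There are series $h_1,\dots,h_N$ without constant or linear terms such that
\[
\spn(1,y_1,\dots,y_n,g_1,\dots,g_i)=\spn(1,y_1,\dots,y_n,h_1,\dots,h_i)
\]
for all $i$. Each $h_i$ equals $A_iB_i$ or $A_iB_i/(1+B_i)$, where
\[
A_i,B_i\in\spn(y_1,\dots,y_n,h_1,\dots,h_{i-1}).
\]
\end{lemma}
\begin{proof}
By induction, the operands of gate $i$ are $\alpha+A$ and $\beta+B$, with $\alpha,\beta\in K$ and with $A,B$ in the last span. Their product differs from $AB$ by a function that is already computed. For a quotient we have $\beta\neq0$, and after scaling we may assume $\beta=1$. With $A'=A-\alpha B$,
\[
\frac{\alpha+A}{1+B}=\alpha+A'-\frac{A'B}{1+B}.\qedhere
\]
\end{proof}

We call $A_i$ and $B_i$ the \emph{factors} of $h_i$. Each factor is a linear form on $\fm$, called its \emph{linear part}, plus a linear combination of $h_1,\dots,h_{i-1}$.

Put $c_j=f^{(j)}(a^\circ)/j!\in R$. This is well defined because $a^\circ$ is nilpotent. Since $c_j\equiv f_j\pmod x$, the element $c_j$ is a unit whenever $f_j\neq0$. Define
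\[
G(z)=\sum_{j\ge2}c_jz^j\in R[[z]],
\qquad\text{so that}\qquad
G(y)=f(a^\circ+y)-c_0-c_1y .
\]
The coefficients of $G(y)$ with respect to $x$ are computed by the computation and have no constant or linear terms in $y_1,\dots,y_n$. Hence
\begin{equation}\label{eq:G}
G(y)=\sum_{i=1}^N r_i\,h_i(y)\qquad\text{for some } r_1,\dots,r_N\in R .
\end{equation}

\subsection{The Substitution Process}
For a subspace $U\subseteq\fm$, let $\widetilde U=tU[[t]]$ be the space of series $\sum_{j\ge1}u_jt^j$ with all $u_j\in U$. We call the elements of $\widetilde\fm$ \emph{arcs}. Gates and factors can be evaluated at an arc, and their values lie in $tK[[t]]$.

We construct sets of arcs $X_0\supseteq X_1\supseteq\dots\supseteq X_N$ and subspaces
\[
\fm=U_0'\supseteq U_0\supseteq U_1'\supseteq U_1\supseteq\dots\supseteq U_N'\supseteq U_N .
\]
Initially $X_0=\widetilde\fm$, and every level $k\in[1,n]$ is \emph{open}. We perform release phase $0$. Then, for $i=1,\dots,N$, we perform gate step $i$ followed by release phase $i$.

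\textbf{Gate step $i$.} If the linear parts of both $A_i$ and $B_i$ vanish on $U_{i-1}$, put $U_i'=U_{i-1}$ and $X_i=X_{i-1}$. Otherwise choose a factor $C_i\in\{A_i,B_i\}$ whose linear part $\ell_i$ does not vanish on $U_{i-1}$. We say that gate $i$ is \emph{eliminated}, and put
\[
U_i'=U_{i-1}\cap\ker\ell_i,\qquad X_i=\{\gamma\in X_{i-1}:C_i(\gamma)=0\}.
\]

\textbf{Release phase $i$.} Start with $U=U_i'$. While some open level $k$ satisfies $d_k(U)\le\varphi(k)$, close that level, record $W_k=U_i'$, and replace $U$ by $U\cap x^{k+1}R$. Let $U_i$ be the final value of $U$. Note that $W_k$ is the subspace at the \emph{start} of the phase.

If level $k$ is still open at the end, put $W_k=U_N$. Let $X=X_N$, which contains the zero arc, and let $e$ be the number of eliminated gates.

After each release phase, every open level satisfies $d_k(U_i)\ge\varphi(k)+1$. A gate step lowers $d_k$ by at most one, and initially $d_k(\fm)=k\ge\varphi(k)$. Therefore
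\begin{equation}\label{eq:Wdim}
d_k(W_k)\ge\varphi(k)\qquad\text{for all }k .
\end{equation}
Each elimination lowers the dimension of the current subspace by one, and closing level $k$ lowers it by at most $\varphi(k)$. Thus
\begin{equation}\label{eq:elim}
e\ge n-|\varphi|-\dim U_N .
\end{equation}

\begin{lemma}\label{lem:inv}
If $\gamma\in X_i$ and $\xi\in\widetilde{U_i'}$, then $\gamma+\xi\in X_i$ and $h_j(\gamma+\xi)=h_j(\gamma)$ for all $j\le i$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial. For $i\ge1$, the induction hypothesis gives $\gamma+\xi\in X_{i-1}$ and shows that $h_1,\dots,h_{i-1}$ are unchanged. So each factor of $h_i$ changes by the value of its linear part at $\xi$.

If gate $i$ is not eliminated, both changes are zero and $h_i$ is unchanged. If it is eliminated, then $C_i(\gamma+\xi)=C_i(\gamma)+\ell_i(\xi)=0$. Hence $\gamma+\xi\in X_i$, and $h_i$ vanishes at both arcs.
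\end{proof}

Let $T\subseteq\fm$ be the common kernel of the forms $\ell_i$ of the eliminated gates.

\begin{lemma}\label{lem:lift}
The following hold.
\begin{itemize}
\item[(a)] For every $\gamma\in X_i$ there is $\xi\in\widetilde{U_i}$ with $\gamma+\xi\in X$.
\item[(b)] $T$ is the set of coefficients of $t^1$ of the arcs in $X$.
\item[(c)] For $\gamma\in X$, $u\in W_k$ and $s\in K$, there is $\gamma'\in X$ with $\gamma'\equiv\gamma+stu\pmod{x^{k+1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\gamma\in X_{j-1}$ and that gate $j$ is eliminated. Choose $u_j\in U_{j-1}$ with $\ell_j(u_j)=1$. By Lemma~\ref{lem:inv}, the arc
\begin{equation}\label{eq:correct}
\gamma-C_j(\gamma)\,u_j
\end{equation}
lies in $X_{j-1}$ and gives the same values to $h_1,\dots,h_{j-1}$. Hence $C_j$ vanishes on it, and it lies in $X_j$. Applying this correction successively for all eliminated $j>i$ proves (a).

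Every $h_j$ takes values in $t^2K[[t]]$. So if $w$ is the coefficient of $t^1$ in $\gamma$, then $C_j(\gamma)=\ell_j(w)t+O(t^2)$. For $\gamma\in X$ this gives $w\in T$. Conversely, let $w\in T$ and start from the arc $tw\in X_0$. All corrections \eqref{eq:correct} are then $O(t^2)$, which proves (b).

For (c), suppose that level $k$ was closed in phase $i$. Then $W_k=U_i'$ and $U_i\subseteq x^{k+1}R$. Lemma~\ref{lem:inv} gives $\gamma+stu\in X_i$, and (a) supplies $\gamma'$. If level $k$ was never closed, then $\gamma+stu\in X$ by Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The Valuation Sets}
For $i\ge0$, let $S_i\subseteq R$ be the $K$-span of all coefficients of powers of $t$, including $t^0$, in the series
\[
G^{(i)}(\gamma)\in R[[t]],\qquad\gamma\in X .
\]
Here $G^{(i)}$ is the $i$-th derivative of $G$ with respect to $z$. Define
\[
\Sigma_i=\val(S_i),\qquad V_k=\val(W_k)\cap[1,k].
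\]

\emph{Property (i)} is \eqref{eq:Wdim}.

\emph{Property (ii).} Apply Lemma~\ref{lem:lift}(c) to the zero arc and then use Lemma~\ref{lem:lift}(b). This gives $W_k\subseteq T+x^{k+1}R$, so $J\subseteq\val(T)$. If $\gamma=tw+O(t^2)$ lies in $X$, then the coefficient of $t^2$ in $G(\gamma)$ is $c_2w^2$. Hence $c_2w^2\in S_0$ for all $w\in T$. Since $T$ is a subspace, polarization gives $c_2ww'\in S_0$ for all $w,w'\in T$. As $c_2$ is a unit, (ii) follows.

\emph{Property (iii).} Let $\gamma\in X$ and $u\in W_k$. By Lemma~\ref{lem:lift}(c), for every $s\in K$ all $t$-coefficients of
\[
G^{(i)}(\gamma+stu)=\sum_{j=0}^n\frac{(stu)^j}{j!}\,G^{(i+j)}(\gamma)
\]
lie in the subspace $S_i+x^{k+1}R$. This expression is a polynomial in $s$, and $K$ is infinite. So the same holds for its coefficient of $s^1$, which is $tu\,G^{(i+1)}(\gamma)$. Therefore
\[
u\,S_{i+1}\subseteq S_i+x^{k+1}R .
\]
Taking valuations gives (iii).

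\emph{Property (iv).} For $i\ge2$, the space $S_i$ contains $G^{(i)}(0)=i!\,c_i$. This is a unit when $f_i\ne0$.

\emph{Inequality \eqref{eq:count}.} The eliminated gates vanish on $X$. By \eqref{eq:G}, the space $S_0$ lies in the span of the vectors $r_i$ of the other gates, so
\begin{equation}\label{eq:S0}
|\Sigma_0|=\dim S_0\le N-e .
\end{equation}
It remains to bound $\dim U_N$. Let $u\in U_N$. Lemma~\ref{lem:inv} and \eqref{eq:G} give $G(\gamma+stu)=G(\gamma)$ for all $\gamma\in X$ and $s\in K$. Hence $u\,G'(\gamma)=0$.

Some $k$ has $\varphi(k)=k$, so $1\in J$ and $T$ contains an element $w$ of valuation $1$. Choose $\gamma=tw+O(t^2)$ in $X$. The coefficient of $t^1$ in $u\,G'(\gamma)$ is $2c_2uw$, so $uw=0$ and $u\in x^nR$. Thus $\dim U_N\le1$. Together with \eqref{eq:elim} and \eqref{eq:S0}, this proves \eqref{eq:count}. \qed

\section{Proof of Proposition~\ref{prop:cover}}\label{app:cover}
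\subsection{Choice of the Demand}
We use Singer's theorem \cite{Singer}: if $\sigma$ is a prime power and $q=\sigma^2+\sigma+1$, then there is a set of $\sigma+1$ residues modulo $q$ such that every nonzero residue is a difference of two of them in exactly one way.

Let $\sigma$ be the least power of $2$ with $\sigma\ge\sqrt n$. Then $q>n$ and $\sigma+1\le3\sqrt n$. Let $D\subseteq\mathbb Z$ be the union of the $\sigma+1$ residue classes given by Singer's theorem.

\begin{lemma}\label{lem:mix}
Let $A,B\subseteq[1,n]$ and $s\in\mathbb Z$. If the difference set $B-A$ does not meet $s+D$, then $|A||B|\le27n^{3/2}$.
\end{lemma}
\begin{proof}
The sets $A$ and $B$ inject into $\mathbb Z/q\mathbb Z$. For a nontrivial character $\chi$ of this group, the sum of $\chi$ over the $\sigma+1$ residues has squared modulus $(\sigma+1)-1=\sigma$. By Fourier inversion, the Cauchy--Schwarz inequality and Parseval's identity, the number of pairs $(v,b)\in A\times B$ with $b-v\in s+D$ differs from $|A||B|(\sigma+1)/q$ by at most $\sqrt{\sigma|A||B|}$. If this number is zero, then
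\[
|A||B|\le\frac{\sigma q^2}{(\sigma+1)^2}\le(\sigma+1)^3\le 27n^{3/2}.\qedhere
\]
\end{proof}

Put
\[
H=\lceil n^{15/16}\rceil,\quad Q=\lceil n^{14/16}\rceil,\quad M=\lceil n^{13/16}\rceil,\quad \tau=\lfloor 2(n+1)/H\rfloor .
\]
For large $n$ we have $\tau\le M\le Q$ and $2Q\le H\le n$. Define
\[
\varphi(k)=\begin{cases}
H&\text{if }k=H,\\
M&\text{if }k\ne H\text{ and }Q\mid k,\\
1&\text{if }k\ne H,\ Q\nmid k\text{ and }k\in D,\\
0&\text{otherwise.}
\end{cases}
\]
This is a demand, and $|\varphi|\le H+Mn/Q+3\sqrt n=O(n^{15/16})$.

Let the sets $\Sigma_i$ and $V_k$ satisfy the hypotheses of the proposition. By (i), we have $V_H=[1,H]$, $|V_k|\ge M$ when $Q\mid k$, and $V_k\neq\emptyset$ when $k\in D\cap[1,n]$.

\subsection{Valuations Shared by All Derivatives}
Define
\[
\Gamma=\{0\}\cup\bigcap_{i\ge1}\Sigma_i .
\]
Every element of $\Gamma$ lies in $\Sigma_i$ for all $i\ge2$, and every nonzero element also lies in $\Sigma_1$. Hence (iii) gives
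\begin{align}
v\in V_k,\ p\in\Gamma,\ v+p\le k&\ \Longrightarrow\ v+p\in\Gamma,\label{eq:rule1}\\
v\in V_k,\ p\in\Gamma\setminus\{0\},\ v+p\le k&\ \Longrightarrow\ v+p\in\Sigma_0.\label{eq:rule2}
\end{align}
Taking $k=H$ and $p=0$ in \eqref{eq:rule1} shows that $[0,H]\subseteq\Gamma$.

Call an interval $E\subseteq[0,n]$ \emph{good} if $E\cap(s+D)\subseteq\Gamma$ for some integer $s$.

\begin{lemma}\label{lem:pieces}
For $H-1\le m\le n$, the interval $[0,m]$ can be partitioned into at most $2(m+1)/H-1$ good intervals.
\end{lemma}
\begin{proof}
Call $p\in[0,n]$ \emph{deep} if there are $k\ge p$ and $v\in V_k$ with $v\le p-H$. We first show that
\begin{equation}\label{eq:shallow}
\text{every }p\in D\cap[0,n]\text{ that is not deep lies in }\Gamma .
\end{equation}
This is clear for $p=0$. Otherwise choose $v\in V_p$. Since $p$ is not deep, $0\le p-v<H$. So $p-v\in\Gamma$, and \eqref{eq:rule1} gives $p\in\Gamma$.

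We now use induction on $m$. If $[0,m]$ contains no deep point, it is good with $s=0$ by \eqref{eq:shallow}. One interval is within the claimed bound because $m+1\ge H$. Otherwise let $p$ be the largest deep point of $[0,m]$, with witnesses $k$ and $v$.

Suppose that $v\le H$. Starting from $[0,H]\subseteq\Gamma$, repeated use of \eqref{eq:rule1} gives $[0,p]\subseteq\Gamma$. Together with \eqref{eq:shallow}, this again shows that $[0,m]$ is good with $s=0$.

Suppose that $v>H$. Both $v-1$ and $p-v$ lie in $[H-1,m-1]$, so the induction hypothesis applies to $[0,v-1]$ and to $[0,p-v]$. By \eqref{eq:rule1}, translation by $v$ carries each good subinterval of $[0,p-v]$ to a good subinterval of $[v,p]$. The remaining interval $[p+1,m]$, if nonempty, is good by \eqref{eq:shallow}. The total number of intervals is at most
\[
\Bigl(\frac{2v}{H}-1\Bigr)+\Bigl(\frac{2(p-v+1)}{H}-1\Bigr)+1
\le\frac{2(m+1)}{H}-1.\qedhere
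\]
\end{proof}

Fix a partition of $[0,n]$ into at most $\tau$ good intervals.

\subsection{Counting the Missing Valuations}
For each multiple $k$ of $Q$ in $[1,n]$, consider the \emph{window} $I_k=[k-Q+1,k]$. The windows cover all but fewer than $Q$ points of $[1,n]$. We bound the number of points outside $\Sigma_0$ separately for two kinds of windows.

\textbf{Windows that meet $J$.} Suppose that $v\in J\cap I_k$ and $k<k'\le k+H-Q$. Every $b\in I_{k'}$ satisfies $b-v\in[1,H]\subseteq J$, so (ii) gives $I_{k'}\subseteq\Sigma_0$. Hence the windows that meet $J$ and are not contained in $\Sigma_0$ have right endpoints more than $H-Q\ge H/2$ apart. Together they contain at most $Q(2n/H+1)$ points.

\textbf{Windows that do not meet $J$.} Let $I_k$ be such a window, and put $A=V_k$ and $B=I_k\setminus\Sigma_0$. Then $A\subseteq[1,k-Q]$ and $|A|\ge M\ge\tau$. All elements of $B-A$ lie in $[1,n]$, and by \eqref{eq:rule2} none of them lies in $\Gamma$.

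Suppose that $|B|\ge\tau$. Split $A$ and $B$ into groups of consecutive elements,
\[
A_1<\dots<A_\tau,\qquad B_1<\dots<B_\tau,
\]
with $|A_j|\ge|A|/(2\tau)$ and $|B_j|\ge|B|/(2\tau)$ for all $j$. Put $\Delta_j=B_j-A_{\tau+1-j}$. Every element of $\Delta_j$ is smaller than every element of $\Delta_{j+1}$. So each of the at most $\tau-1$ boundaries of our partition splits at most one $\Delta_j$, and some $\Delta_j$ lies inside a single good interval.

This $\Delta_j$ avoids $\Gamma$, so it avoids a translate of $D$. Lemma~\ref{lem:mix} gives $M|B|/(4\tau^2)\le27n^{3/2}$. Allowing also for the case $|B|<\tau$, we obtain
\[
|I_k\setminus\Sigma_0|\le\tau+\frac{108\,\tau^2n^{3/2}}{M}.
\]

There are at most $n/Q$ windows, and $\tau=O(n^{1/16})$. Therefore
\[
|[1,n]\setminus\Sigma_0|
\le Q+Q\Bigl(\frac{2n}{H}+1\Bigr)+\frac nQ\Bigl(\tau+\frac{108\,\tau^2n^{3/2}}{M}\Bigr)
=O(n^{15/16}).
\]
This proves Proposition~\ref{prop:cover}. \qed

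\end{document}
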